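\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\D{\mathbb D}
\newcommand\bP{\mathbb P}
\newcommand\qed{\hfill$\square$\par\medskip}
\newcommand\pf{\noindent{\bf Proof:} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}

\title{THE KOBAYASHI PSEUDOMETRIC AND THE CORE:\\
COUNTEREXAMPLES TO CAMPANA'S ORBIFOLD FORMULA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Campana's conjectural description of the Kobayashi pseudometric $d_X$ of a
complex projective manifold $X$ ([Ca04, \S 9]) has three parts. They concern the
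core $c:X\dashrightarrow C$, the unique fibration whose general fibres are special
and whose orbifold base is of general type. The first part says that
$d_X=c^*\delta$ for a pseudometric $\delta$ on $C$. The second says that $\delta$ is
the Kobayashi pseudometric of the orbifold base $(C/\Delta(c))$. The third says
that $\delta$ is a metric outside a proper algebraic subset.

The second part is the one that would compute $d_X$. According to it, a
multiple fibre $\sum m_jF_j$ acts on $d_X$ only through the integer $\inf m_j$.
This is correct for surfaces (see \ref{surfaces}).

We show here that it is false in dimension three. We construct a threefold for
which the first and third parts hold, $\delta$ being a metric everywhere, but for
which $\delta$ is not the Kobayashi pseudometric of any orbifold structure on any
smooth birational model of $C$, even after restriction to a Zariski open set.

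For this threefold the formula can be repaired in two ways: by passing to an
\'etale double cover, or by using the classical theory, in which $\inf m_j$ is
replaced by $\gcd m_j$ and inequalities by divisibility. We therefore also
construct a fourfold for which neither repair works. Its multiple fibres have
$\inf m_j=2$ and $\gcd m_j=1$.

In both cases we compute $d_X$ exactly. The answer involves the whole
\emph{semigroup} generated by the $m_j$, which is $2\N$ for the threefold and
$2\N+5\N$ for the fourfold. Neither semigroup contains $3$. A disc having contact
of order $3$ with the orbifold divisor is thus an orbifold disc, but it is not a
limit of discs coming from $X$. We arrange that such discs collapse a curve of
$C$, on every birational model. The first and third parts of the conjecture are
not decided by these examples.

Campana and Winkelmann [C-W09] compared the classical and non-classical orbifold
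pseudometrics and observed that they may differ. Rousseau [Rou10] proved that they
agree on curves. A difference on one orbifold does not by itself settle the
conjecture, since the orbifold has to be the base of a core, and its birational
model may be changed. Monoids of contact orders were attached to fibrations, for
arithmetic purposes, by Abramovich [Ab09]. Our lower bound for $d_X$ applies
Brody's lemma to discs with prescribed ramification, as is done in [Ca05] and
[C-W09]. Our upper bound uses the lifting of discs to elliptic surfaces, as in
Buzzard--Lu [B-L00]. Elliptic surfaces with multiple fibres were used as building
blocks by Bogomolov and Tschinkel [B-T04]. Other fibrations with special general
fibres and $\inf m_j>\gcd m_j$ are constructed in [B-C-J-W24].

\tableofcontents

\section{Orbifold base and orbifold pseudometrics}

All varieties are complex, and $\N=\{0,1,2,\dots\}$. A \emph{semigroup} is a nonzero
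additive submonoid of $\N$.

\subsection{Multiplicities of a fibration}

A \emph{fibration} $f:X\to Y$ is a surjective morphism with connected fibres
between smooth connected projective varieties. A \emph{model} of $f$ is a fibration
$f':X'\to Y'$ identified with $f$ by birational maps $X\dashrightarrow X'$ and
$Y\dashrightarrow Y'$.

For a prime divisor $Z\subset Y$, let $\Sigma(f,Z)$ be the semigroup generated by
the multiplicities of those components of $f^*Z$ which dominate $Z$. Let $m(f,Z)$ be
its least positive element and $m^*(f,Z)$ its greatest common divisor.

An \emph{orbifold divisor} on $Y$ is a finite sum $\Delta=\sum(1-1/m_j)Z_j$, with
distinct prime divisors $Z_j$ and integers $m_j\geq2$, called the multiplicities. The
\emph{orbifold base} and the \emph{classical orbifold base} of $f$ are given by
$$\Delta(f)=\sum_Z\Big(1-\frac1{m(f,Z)}\Big)Z,\qquad
\Delta^*(f)=\sum_Z\Big(1-\frac1{m^*(f,Z)}\Big)Z.$$

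\begin{lemma}\label{bir}
Let $f'$ be a model of $f$, and let the prime divisor $Z'\subset Y'$ be the strict
transform of a prime divisor $Z\subset Y$. Then $\Sigma(f',Z')=\Sigma(f,Z)$.
\end{lemma}

\pf Let $t$ be a uniformizer of $\mathcal O_{Y,Z}=\mathcal O_{Y',Z'}$, and $v$ the
valuation of a component of $f^*Z$ dominating $Z$. The centre of $v$ on $X'$
dominates $Z'$. Since $X'$ is smooth, at the generic point of this centre $t$ is a
unit times $\prod t_j^{m'_j}$. Here the $t_j$ are equations of components of $f'^*Z'$
dominating $Z'$, and the $m_j'$ are their multiplicities. Hence
$v(t)\in\Sigma(f',Z')$. The other inclusion follows by symmetry.\qed

\subsection{The core}\label{core}

We use the following facts from [Ca04]. A fibration $f:X\to Y$ with $p=\dim Y>0$ is
\emph{of general type} if and only if the saturation of $f^*K_Y$ in $\Omega^p_X$ has
Iitaka dimension $p$, the largest possible value. For $p=1$ this means
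$\deg(K_Y+\Delta(f))>0$. A projective manifold is \emph{special} if no birational
model of it has a fibration of general type. A fibration of general type whose
general fibres are special is the core of $X$.

\subsection{Pseudometrics}

A \emph{disc} in a complex manifold $Y$ is a holomorphic map $h:\D\to Y$, where $\D$
is the unit disc, with the distance $d_\D$ defined by $|d\zeta|/(1-|\zeta|^2)$. A
family of discs defines a pseudometric: the largest one for which all its members
are distance decreasing. It is the infimum of the lengths of chains of such discs.
The family of all discs gives the Kobayashi pseudometric $d_Y$, which is continuous
([Ko98]).

If $h(\D)$ is not contained in a divisor $Z$, the \emph{contact orders} of $h$ with
$Z$ are the nonzero coefficients of $h^*Z$.

\begin{definition}
Let $Y$ be smooth and projective.

1. Let $\Delta=\sum(1-1/m_j)Z_j$. The pseudometric $d_{(Y/\Delta)}$ (resp.\
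$d^*_{(Y/\Delta)}$) is defined by the discs, contained in no $Z_j$, whose contact
orders with each $Z_j$ are at least $m_j$ (resp.\ divisible by $m_j$).

2. Let $D$ be a smooth divisor and $\Sigma$ a semigroup. A \emph{$\Sigma$-disc} is a
disc, not contained in $D$, whose contact orders with $D$ lie in $\Sigma$. These
discs define the pseudometric $d_{(Y,D,\Sigma)}$.
\end{definition}

\begin{lemma}\label{cont}
These three pseudometrics are continuous.
\end{lemma}

\pf There is an integer $m>0$ such that the family contains every disc, not
contained in the given divisor, whose contact orders with its components are
divisible by $m$. Choose a surjective morphism $\nu:\tilde Y\to Y$ from a projective
manifold such that the pull-back of each component is divisible by $m$. For this,
adjoin $m$-th roots of local equations on a finite Zariski open cover, normalize,
and resolve.

Let $y_n\to y$. After passing to a subsequence, choose lifts $\tilde y_n\to\tilde y$.
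Choose also points $q_n\to\tilde y$ outside the preimage of the divisor. In a
coordinate ball, linear discs of fixed radius join $q_n$ to $\tilde y_n$ and to
$\tilde y$. Their images under $\nu$ form admissible chains from $y_n$ to $y$ whose
lengths tend to $0$.\qed

\subsection{Statement of the result}

The second part of Campana's conjecture implies the following assertion, in which
we allow any choice of model and of open set.

\begin{conjecture}[{[Ca04, \S 9]}]\label{conj}
For some model $c':X'\to C'$ of the core of $X$, one has
$d_X=c'^*d_{(C'/\Delta(c'))}$ on a nonempty Zariski open subset of $X$.
\end{conjecture}

\begin{theorem}\label{main}
There exist a smooth projective surface $Y$, a smooth curve $D\subset Y$, and
fibrations $f_3:X_3\to Y$ and $f_4:X_4\to Y$, with $\dim X_n=n$, having the following
properties. Put $\Sigma_3=2\N$ and $\Sigma_4=2\N+5\N$, and let $(X,f,\Sigma)$ be either
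of the triples $(X_n,f_n,\Sigma_n)$.

1. The fibration $f$ is the core of $X$. One has $\Sigma(f,Z)=\Sigma$ if $Z\subset D$,
and $\Sigma(f,Z)=\N$ otherwise.

2. One has $d_X=f^*d_{(Y,D,\Sigma)}$, and $d_{(Y,D,\Sigma)}$ is a metric on $Y$.

3. Let $\beta:Y\dashrightarrow Y'$ be any birational map to a smooth projective
surface, and $\Delta'$ any orbifold divisor on $Y'$. There is no nonempty Zariski open
subset of $X$ on which $d_X=(\beta\circ f)^*d_{(Y'/\Delta')}$. In particular,
Conjecture \ref{conj} is false.

4. Let $f':X'\to Y'$ be any model of $f_4$. There is no nonempty Zariski open subset
of $X_4$ on which $d_{X_4}=f'^*d^*_{(Y'/\Delta^*(f'))}$.

Moreover, every connected finite \'etale cover of $X_4$ has a fibration with all the
properties stated for $f_4$.
\end{theorem}

The pair $(Y,D)$ is studied in \S\ref{ruled}. A criterion for computing $d_X$ is
given in \S\ref{comput}. The fibrations are constructed in \S\ref{constr}, where the
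proof is completed.

\section{A ruled surface and its pseudometrics}\label{ruled}

\subsection{Construction}

Let $p(w)=w^3-3w$ and $\rho(x)=3x^{10}/(x^{10}+1)$. Their composite has degree $30$:
$$\varphi=p\circ\rho=Q/P^3,\qquad P=x^{10}+1,\qquad Q=27x^{30}-9x^{10}P^2.$$
The polynomials $P$ and $Q$ are coprime, and $\varphi^{-1}(\infty)$ consists of ten
triple points.

The map $\rho$ is branched only over $0$ and $3$. The fibre of $p$ over $\pm2$
contains the simple point $\pm2$, and its other finite fibres consist of three simple
points. Thus every finite fibre of $p$ has a simple point different from $0$ and $3$.
Consequently every finite fibre of $\varphi$ has at least ten simple points. The
critical values of $\varphi$ are $\infty,2,-2,0,18$.

Let $\Gamma$ be a smooth projective curve of genus at least $2$. Let
$u:\Gamma\to\bP^1$ be a finite morphism of degree divisible by $10$, unbranched over
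these five values. One may take the coordinate $u$ on the Fermat curve
$u^{10}+v^{10}=1$. Put
$$Y=\bP^1\times\Gamma,\qquad D=\{(x,\gamma):\varphi(x)=u(\gamma)\},$$
and let $\pi:Y\to\Gamma$ be the projection.

The curve $D$ is smooth, because $\varphi$ and $u$ have no common critical value. We
have $\mathcal O_Y(D)=\varphi^*\mathcal O(1)\boxtimes u^*\mathcal O(1)$. Hence
$K_Y+\frac12D$ is ample. Since the Jacobian of $\Gamma$ is a divisible group, we can
also write
$$D=\mathrm{div}(\sigma),\qquad\sigma\in H^0(Y,L^{\otimes10}),$$
for a line bundle $L$. Finally:

\medskip
\noindent$(*)$ \emph{No fibre of $\pi$ is contained in $D$. Each fibre has at least ten
points at which its intersection multiplicity with $D$ is $1$ or $3$.}
\medskip

Fix $\gamma_0\in u^{-1}(\infty)$, and put $R=\bP^1\times\{\gamma_0\}$. All the contact
orders of $R$ with $D$ equal $3$.

\subsection{Non-degeneracy for semigroups}

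\begin{proposition}\label{metric}
If $\Sigma$ contains neither $1$ nor $3$, then $d_{(Y,D,\Sigma)}$ is a metric.
\end{proposition}

\pf Fix a hermitian metric on $Y$. The family of $\Sigma$-discs is stable under
automorphisms of $\D$. It therefore suffices to bound $\|h'(0)\|$ on this family: a
positive multiple of the hermitian distance is then a lower bound for
$d_{(Y,D,\Sigma)}$.

Suppose there is no bound. Brody's lemma [Br78] gives a nonconstant map $h:\C\to Y$
which is a locally uniform limit of $\Sigma$-discs, reparametrized by injective maps.
Since $\Gamma$ is hyperbolic, $h$ maps into a fibre of $\pi$. By $(*)$, its image is not
contained in $D$. By Hurwitz's theorem, each contact order of $h$ with $D$ is a sum of
elements of $\Sigma$, and so belongs to $\Sigma$.

Regard $h$ as a meromorphic function. If it took one of the ten values in $(*)$ with
multiplicity one, it would have a contact of order $1$ or $3$ with $D$. Thus $h$ takes
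none of these ten values simply. By Nevanlinna's ramification theorem
([Ha64, Ch.~2]), a nonconstant meromorphic function on $\C$ has at most four such
values, a contradiction.\qed

\subsection{Degeneracy for orbifolds}

The curve $R$ is an orbifold rational curve of $(Y/\frac12D)$. This property can be
destroyed by blowing up points of $R$ and giving multiplicities to the exceptional
curves. The next lemma provides discs that survive any such modification.

\begin{lemma}\label{move}
Let $\Phi\subset Y$ be finite, and let $r>0$. On $\{|x|\leq r\}$, the map
$x\mapsto(x,\gamma_0)$ is a uniform limit of holomorphic maps which avoid $\Phi$, are
not contained in $D$, and have all their contact orders with $D$ equal to $3$.
\end{lemma}

\pf The function $\tau=1/u$ is a coordinate on $\Gamma$ at $\gamma_0$. In the
coordinates $(x,\tau)$, the curve $D$ has equation $P^3-\tau Q=0$.

For small $\epsilon$, the polynomial $P+\epsilon$ has simple roots and is prime to $Q$.
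There is thus a unique polynomial $\tau_\epsilon$ of degree less than $30$ such that
$$\tau_\epsilon Q\equiv P^3\pmod{(P+\epsilon)^3}.$$
Its coefficients depend continuously on $\epsilon$, and $\tau_0=0$. Put
$\tau_{\epsilon,\eta}=\tau_\epsilon+\eta(P+\epsilon)^3$. Then
$$P^3-\tau_{\epsilon,\eta}Q=(P+\epsilon)^3\,G_{\epsilon,\eta},$$
where the polynomial $G_{\epsilon,\eta}$ has degree at most $30$, depends continuously
on $(\epsilon,\eta)$, and satisfies $G_{0,0}=1$. For small $(\epsilon,\eta)$ it has no
zero in $\{|x|\leq r\}$. The graph $x\mapsto(x,\tau_{\epsilon,\eta}(x))$ then has only
contacts of order $3$ with $D$, and it avoids $\Phi\setminus R$.

It remains to ensure $\tau_{\epsilon,\eta}(x_i)\neq0$ at finitely many given points
$x_i$. For small $\epsilon\neq0$ we have $P(x_i)+\epsilon\neq0$ for all $i$. For each
such $\epsilon$, only finitely many values of $\eta$ are excluded.\qed

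Let $\beta:Y\dashrightarrow Y'$ be a birational map to a smooth projective surface,
and $\Delta'$ an orbifold divisor on $Y'$. Call a component of $\Delta'$ \emph{visible}
if it is the strict transform of a curve of $Y$. Choose two distinct points
$y_i=(x_i,\gamma_0)$ of $R$, with $x_1,x_2\in\C$, at which $\beta$ is defined.

\begin{proposition}\label{vanish}
1. If every visible component of $\Delta'$ comes from $D$ and has multiplicity at most
$3$, then $d_{(Y'/\Delta')}(\beta(y_1),\beta(y_2))=0$.

2. If $\Delta'$ has no visible component, then
$d^*_{(Y'/\Delta')}(\beta(y_1),\beta(y_2))=0$.
\end{proposition}

\pf If $\beta$ contracts $R$, then $\beta(y_1)=\beta(y_2)$. Assume that it does not. The
finitely many curves contracted by $\beta$ are rational, hence are fibres of $\pi$.
There are therefore a neighbourhood $T$ of $\gamma_0$ and a finite set $\Phi$ such that
$\beta$ is an open embedding on $(\bP^1\times T)\setminus\Phi$. The image of this
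embedding meets only visible components of $\Delta'$.

Take $r>\max|x_i|$, and let $h$ be a map given by Lemma \ref{move}, with image in
$\bP^1\times T$. In either case $\beta\circ h$ is admissible for the pseudometric $d$
under consideration. Thus
$$d\big(\beta(h(x_1)),\beta(h(x_2))\big)\leq d_\D(x_1/r,x_2/r).$$
Let $h$ tend to $x\mapsto(x,\gamma_0)$, using Lemma \ref{cont}, and then let
$r\to\infty$.\qed

\subsection{Arbitrary orbifold structures}

One might try to avoid Proposition \ref{vanish} by increasing the multiplicities or
adding components. The local behaviour of the pseudometric prevents this.

\begin{proposition}\label{none}
Assume that $2\in\Sigma$ and $1,3\notin\Sigma$, and put $\delta=d_{(Y,D,\Sigma)}$.
Whatever $\beta$ and $\Delta'$ may be, there is no nonempty Zariski open subset of $Y$
on which $\delta=\beta^*d_{(Y'/\Delta')}$.
\end{proposition}

\pf Write $d'=d_{(Y'/\Delta')}$ and suppose that equality holds on such a subset. By
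Lemma \ref{cont}, it holds wherever $\beta$ is defined.

Let $Z\subset Y$ be a curve whose strict transform is a component of $\Delta'$, of
multiplicity $m\geq2$. Choose a general point $y\in Z$ and a small coordinate bidisc
$U=\{|z|<1,|w|<1\}$ centred at $y$, with $Z\cap U=\{z=0\}$. We may assume that $\beta$
is an isomorphism near $\overline U$, and we identify $\overline U$ with its image. We
may also assume that $U$ meets neither $D$ nor $\Delta'$ outside $Z$. Put $y_t=(t,0)$
for $0<t<1$. The discs $\zeta\mapsto(\zeta,0)$ and $\zeta\mapsto(\zeta^2,0)$ give, as
$t\to0$,
\begin{equation}\label{upper}
\delta(y,y_t)=O(t)\ \text{ if }Z\not\subset D,\qquad
\delta(y,y_t)=O(t^{1/2})\ \text{ if }Z\subset D.
\end{equation}

We now bound $d'(y,y_t)$ from below. As $\delta$ is a continuous metric, there is
$\kappa>0$ such that $d'(y,\cdot)>2\kappa$ on $\partial U$. Let $h$ be an admissible
disc for $d'$, and let $\zeta\in\D$ satisfy $h(\zeta)\in U$ and $d'(y,h(\zeta))<\kappa$.
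Let $B$ be the hyperbolic ball of centre $\zeta$ and radius $\kappa$. The connected set
$h(B)$ cannot meet $\partial U$, so it lies in $U$.

All the zeros of $g=z\circ h:B\to\D$ have order at least $m$. The density
$$\lambda=\frac{|g'|}{m\,|g|^{1-1/m}\,(1-|g|^{2/m})}$$
is therefore continuous. Where it is nonzero, it is the pull-back of the Poincar\'e
density by a local holomorphic branch of $g^{1/m}$. By Ahlfors' lemma [Ah38], $\lambda$
is at most the Poincar\'e density of $B$. At $\zeta$, the latter is $\coth\kappa$ times
that of $\D$. Note also that $\lambda$ bounds the gradient of the locally Lipschitz
function $|g|^{1/m}$.

Take an admissible chain from $y$ to $y_t$, of length $\ell<\kappa$. Following a geodesic
segment in each of its discs gives a path along which $d'(y,\cdot)<\kappa$. This path
stays in $U$. Integrating the gradient bound along it gives
$t^{1/m}\leq\ell\coth\kappa$. Hence, for small $t$,
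$$\delta(y,y_t)=d'(y,y_t)\geq t^{1/m}\tanh\kappa.$$
Comparison with (\ref{upper}) shows that $Z\subset D$ and $m=2$.

Proposition \ref{vanish} now gives $\delta(y_1,y_2)=0$, contrary to Proposition
\ref{metric}.\qed

\begin{remark}
Some definitions of $d_{(Y'/\Delta')}$ also admit discs contained in the orbifold
divisor, or impose no condition where its components meet. Lemma \ref{cont} and
Propositions \ref{vanish} and \ref{none} hold for these variants, with the same proofs.
The only new case is $g\equiv0$, for which the gradient bound is trivial.
\end{remark}

\section{Computation of the Kobayashi pseudometric}\label{comput}

From now on $\Sigma$ is $2\N$ or $2\N+5\N=\N\setminus\{1,3\}$. Call a $\Sigma$-disc
\emph{split} if each of its contact orders with $D$ is divisible by $2$ or by $5$.

\subsection{Deformation of discs}\label{deform}

We use Royden's extension theorem [Roy74], applied to the graph of a disc, in the
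following form. Let $h$ be a disc in a complex manifold $M$ of dimension $n$, and let
$r<1$. There are a ball $B\subset\C^n$ centred at $0$ and a holomorphic map
$H:\{|\zeta|<r\}\times B\to M$ such that $H(\zeta,0)=h(\zeta)$ and $H(\zeta,\cdot)$ is a
local isomorphism at $0$, for all $\zeta$.

\begin{lemma}\label{split}
On each smaller disc, a $\Sigma$-disc is a uniform limit of split discs.
\end{lemma}

\pf Only $\Sigma=2\N+5\N$ needs an argument. Let $h$ be a $\Sigma$-disc. Choose $r<1$
such that $h$ does not meet $D$ on $\{|\zeta|=r\}$, and take $H$ as above over a slightly
larger disc. Let $\zeta_1,\dots,\zeta_k$ be the points of $h^{-1}(D)$ in $\{|\zeta|<r\}$.

Near $\zeta_i$, choose a local equation $z_i$ of $D$, and write
$z_i\circ h=e_i(\zeta)(\zeta-\zeta_i)^{2a_i+5b_i}$, with $e_i$ a unit and $a_i,b_i\in\N$.
Put
$$q_{i,\epsilon}=(\zeta-\zeta_i)^{2a_i}(\zeta-\zeta_i-\epsilon)^{5b_i}.$$
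Since $D$ is smooth, $z_i\circ H(\zeta,v)$ has nonzero derivative in $v$ at $(\zeta_i,0)$.
The implicit function theorem gives holomorphic maps $v_{i,\epsilon}$, on a fixed
neighbourhood of $\zeta_i$ and tending to $0$ with $\epsilon$, such that
$z_i\circ H(\zeta,v_{i,\epsilon}(\zeta))=e_iq_{i,\epsilon}$.

Let $v_\epsilon$ be the $\C^2$-valued polynomial of degree less than $\sum(2a_i+5b_i)$
which is congruent to $v_{i,\epsilon}$ modulo $q_{i,\epsilon}$ for all $i$. It tends to $0$,
so $h_\epsilon(\zeta)=H(\zeta,v_\epsilon(\zeta))$ tends to $h$ on $\{|\zeta|\leq r\}$. Near
$\zeta_i$, the function $z_i\circ h_\epsilon$ is divisible by $q_{i,\epsilon}$. By Hurwitz's
theorem, this accounts for all the intersections of $h_\epsilon$ with $D$, with their
multiplicities, when $\epsilon$ is small.\qed

\subsection{A criterion}

\begin{proposition}\label{crit}
Let $f:X\to Y$ be a fibration, and $X^\circ\subset f^{-1}(Y\setminus D)$ a nonempty Zariski
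open set. Assume that:

(a) every component of $f^*D$ has its multiplicity in $\Sigma$;

(b) $d_X$ vanishes on $X^\circ\cap f^{-1}(y)$, for every $y\notin D$;

(c) every split disc $h$ lifts to a disc $\tilde h$ in $X$, with
$\tilde h(\zeta)\in X^\circ$ whenever $h(\zeta)\notin D$.

\noindent Then $d_X=f^*d_{(Y,D,\Sigma)}$. The semigroup $\Sigma(f,Z)$ is $\Sigma$ if
$Z\subset D$, and $\N$ otherwise. The fibration $f$ is of general type.
\end{proposition}

\pf By (a) and the smoothness of $X$, a disc in $X$ not contained in $f^{-1}(D)$ projects
to a $\Sigma$-disc. By \S\ref{deform}, any disc in $X$ is, after shrinking, a limit of such
discs. With Lemma \ref{cont}, this gives $d_X\geq f^*d_{(Y,D,\Sigma)}$.

Condition (c), applied to constant discs, shows that $f(X^\circ)=Y\setminus D$. By (b),
there is a pseudometric $\delta$ on $Y\setminus D$ with $d_X=f^*\delta$ on $X^\circ$. By (c),
split discs are distance decreasing for $\delta$ outside the preimage of $D$.

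If two points of $Y\setminus D$ tend to the same point $y\in Y$, their $\delta$-distance
tends to $0$. For $y\notin D$, join them by a linear disc. For $y\in D$, take coordinates
with $D=\{z=0\}$, and join them by the image of a linear disc under
$(\xi,w)\mapsto(\xi^2,w)$. It follows that $\delta$ extends to a continuous pseudometric on
$Y$, and that $d_X=f^*\delta$ on $X$. By continuity and Lemma \ref{split}, every
$\Sigma$-disc is distance decreasing for $\delta$. Hence $\delta\leq d_{(Y,D,\Sigma)}$, which
proves the first assertion.

Let $Z$ be an irreducible curve, with local equation $z=0$ at a general point $y\in Z$. Take
$e=1$ if $Z\not\subset D$, and $e\in\{2,5\}\cap\Sigma$ if $Z\subset D$. The small disc
$\zeta\mapsto(\zeta^e,0)$ lifts to $X$. As $y$ is general, the lift meets only components of
$f^*Z$ which dominate $Z$. Thus $e\in\Sigma(f,Z)$. Together with (a), this proves the second
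assertion.

Along a component of $f^*D$ of multiplicity $m$, the form $f^*(dz\wedge dw)$ vanishes to
order at least $m-1\geq m/2$. The saturation $\mathcal L$ of $f^*K_Y$ in $\Omega^2_X$
therefore satisfies $\mathcal L^{\otimes2}\supset f^*\mathcal O_Y(2K_Y+D)$. Since $2K_Y+D$ is
ample, $f$ is of general type.\qed

\section{The two fibrations}\label{constr}

\subsection{The threefold}

Let $V\to Y$ be the double cover $w^2=\sigma$ in the total space of $L^{\otimes5}$, and
$\iota$ its involution. Let $E$ be an elliptic curve and $e\in E$ a point of order $2$. The
involution $(v,q)\mapsto(\iota v,q+e)$ of $V\times E$ has no fixed point. Let $X_3$ be the
quotient and $f_3:X_3\to Y$ the projection.

Take $X^\circ=f_3^{-1}(Y\setminus D)$. The divisor $f_3^*D$ is twice a smooth divisor. The
fibres over $Y\setminus D$ are isomorphic to $E$. A disc with even contact orders lifts to
$V$, hence to $X_3$. Thus Proposition \ref{crit} applies with $\Sigma=2\N$. As elliptic
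curves are special, $f_3$ is the core of $X_3$.

\subsection{The fourfold}

Let $s:S\to\bP^1$ be a Dolgachev surface of type $(2,5)$ (see [B-H-P-V04], [F-M94]). It is a
smooth projective elliptic surface, obtained from a rational one by two logarithmic
transformations. Its only multiple fibres are $s^*(0)=2F_0$ and $s^*(\infty)=5F_\infty$,
with $F_0$ and $F_\infty$ smooth.

\begin{lemma}\label{lift}
Let $B$ be a connected non-compact Riemann surface. Let $t\not\equiv0$ be a meromorphic
function on $B$ whose zeros have even order and whose poles have order divisible by $5$.
Then $t=s\circ k$ for a holomorphic map $k:B\to S$.
\end{lemma}

\pf We may assume that $t$ is nonconstant. Local lifts exist at every point. Over $\C^*$,
this is because a non-multiple fibre of an elliptic surface has a component of multiplicity
one. At a zero or pole of $t$, use a disc transverse to $F_0$ or $F_\infty$, on which $s$ is
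$\xi^2$ or $\xi^{-5}$ in a suitable coordinate.

The relatively minimal smooth model of $B\times_{\bP^1}S\to B$ thus has no multiple fibre.
An elliptic fibration without multiple fibres over a non-compact Riemann surface has a
holomorphic section (see [B-L00, \S 3]). Indeed, by Kodaira's theory
([B-H-P-V04, V.9--V.11]), the obstruction lies in $H^1(B,\mathcal F/\mathcal G)$, with
$\mathcal F$ invertible and $\mathcal G$ locally constant outside a discrete set. Both
$H^1(B,\mathcal F)$ and $H^2(B,\mathcal G)$ vanish. A section gives the required map
$k$.\qed

Put $S^\circ=S\setminus(F_0\cup F_\infty)$ and
$$X^\circ=\{(y,q,w):\ y\in Y\setminus D,\ q\in S^\circ,\ w\in L_y,\quad
w^{10}s(q)=\sigma(y)\}.$$
This is a cyclic \'etale cover of degree $10$ of $(Y\setminus D)\times S^\circ$. It is
connected, since $\sigma/s$ vanishes to order one along $D\times S$. Let $X_4$ be a smooth
projective compactification of $X^\circ$ on which the maps to $Y$ and $S$ are morphisms. Let
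$f_4:X_4\to Y$ be the first of these maps.

\begin{lemma}\label{fibre}
The general fibre of $f_4$ is connected, simply connected and special.
\end{lemma}

\pf For $y\notin D$, the fibre of $X^\circ$ over $y$ is isomorphic to
$$F^\circ=\{(q,w)\in S^\circ\times\C^*:\ s(q)=w^{-10}\}.$$
The general fibre of $f_4$ is thus birational to the elliptic surface $F\to\bP^1$ obtained
from $S$ by the base change $s=w^{-10}$. This surface has no multiple fibre, by the local
argument in Lemma \ref{lift}. It has singular fibres, lying over those of $S^\circ$. Hence it
is simply connected ([F-M94, Ch.~II, \S 2]).

The surface $F$ is not of general type. Suppose that a blow-up of $F$ has a fibration $g$ of
general type onto a curve. By the Riemann--Hurwitz formula, an elliptic curve has no
nonconstant map to this curve with ramification indices at least those prescribed by
$\Delta(g)$. So $g$ contracts the elliptic fibres, and is the elliptic fibration itself. But
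then its base is $\bP^1$ and $\Delta(g)=0$, a contradiction.\qed

\begin{proposition}\label{four}
The fibration $f_4$ satisfies the hypotheses of Proposition \ref{crit} with
$\Sigma=2\N+5\N$. It is the core of $X_4$.
\end{proposition}

\pf (a) Let $v$ be the valuation of a component of $f_4^*D$. Trivialize $L$ near the generic
point of the image of this component, so that $\sigma$ and $w$ become functions. The
multiplicity of the component is
$$v(\sigma)=10\,v(w)+v(s).$$
Since $F_0$ and $F_\infty$ are disjoint, $v(s)$ is divisible by $2$ or by $5$. The same is
then true of $v(\sigma)$.

(b) Apply Lemma \ref{lift} to $t=w^{-10}$ on $\C^*$. This gives a holomorphic section of
$F^\circ\to\C^*$. The pseudometric $d_{X_4}$ vanishes along this section, because
$d_{\C^*}=0$. It also vanishes along each smooth fibre of $F^\circ\to\C^*$, which is an
elliptic curve. These fibres meet the section and are dense in $F^\circ$. By continuity,
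$d_{X_4}$ vanishes on $F^\circ$.

(c) Let $h$ be a split disc, and trivialize $h^*L$. Each zero of $\sigma\circ h$ of odd order
$n$ has $5\mid n$. By Weierstrass' theorem, there is a holomorphic function $b$ on $\D$ which
vanishes to order $n/5$ at these points and nowhere else. Then
$$\sigma\circ h=a^2b^5,$$
where $a$ is holomorphic and has no common zero with $b$. Lemma \ref{lift} gives
$k:\D\to S$ with $s\circ k=a^2/b^5$. We have $b^{10}(s\circ k)=\sigma\circ h$.

Thus $(h,k,b)$ is a disc in the closure of $X^\circ$ in the total space of $L$ over
$Y\times S$. It takes its values in $X^\circ$ outside $h^{-1}(D)$. Composing it with the
birational map to $X_4$ gives a meromorphic map $\D\dashrightarrow X_4$. This map is
holomorphic because $X_4$ is projective, and it is the required lift.

By Proposition \ref{crit}, $f_4$ is of general type. By Lemma \ref{fibre} and
\S\ref{core}, it is the core.\qed

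\subsection{\'Etale covers}

\begin{lemma}\label{etale}
Every connected finite \'etale cover of $X_4$ has the form $X_4\times_\Gamma\Gamma_1$, with
$\Gamma_1\to\Gamma$ finite \'etale.
\end{lemma}

\pf Let $X_1\to X_4$ be such a cover, of degree $n$, and let $X_1\to Y_1\to Y$ be the Stein
factorization. The general fibre of $f_4$ is simply connected, so $Y_1\to Y$ has degree $n$.
This map is flat, as $Y_1$ is a normal surface. Hence $X_4\times_YY_1$ is irreducible, and
$X_1$ is its normalization.

Let $Z_1\subset Y_1$ be an irreducible curve over $Z\subset Y$, with ramification index $e$.
Let $G$ be a component of $f_4^*Z$ dominating $Z$, of multiplicity $m$. Some prime divisor of
$X_1$ dominates both $G$ and $Z_1$. Its multiplicity in the pull-back of $Z$ is divisible by
$e$, and equals $m$ because $X_1\to X_4$ is \'etale. Thus $e$ divides $m^*(f_4,Z)=1$.

By purity of the branch locus, $Y_1\to Y$ is \'etale. Therefore $Y_1=\bP^1\times\Gamma_1$ and
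$X_1=X_4\times_\Gamma\Gamma_1$.\qed

\subsection{Proof of Theorem \ref{main}}

Both fibrations are cores and satisfy the hypotheses of Proposition \ref{crit}. This gives
assertion 1 and, together with Proposition \ref{metric}, assertion 2. The image under $f$ of
a nonempty Zariski open set contains a nonempty Zariski open set. Assertion 3 therefore
follows from assertion 2 and Proposition \ref{none}.

For assertion 4, note that $m^*(f_4,Z)=1$ for every curve $Z\subset Y$. By Lemma \ref{bir},
$\Delta^*(f')$ has no visible component. If the equality held on a Zariski open set, then by
continuity and Proposition \ref{vanish}, $d_{(Y,D,\Sigma_4)}$ would vanish on two distinct
points of $R$. This contradicts assertion 2.

Finally, in Lemma \ref{etale} the curve $\Gamma_1$ and the composite
$\Gamma_1\to\Gamma\to\bP^1$ satisfy the conditions imposed on $(\Gamma,u)$. The cover
$X_4\times_\Gamma\Gamma_1$ is a fourfold given by our construction for these data.\qed

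\begin{remark}\label{surfaces}
Dimension three is the smallest possible. Special projective surfaces are known to have
$d_X=0$. Conjecture \ref{conj} is immediate for surfaces of general type and for ruled
surfaces. For an elliptic surface $f:X\to C$, the inequality
$d_X\geq f^*d_{(C/\Delta(f))}$ of [Ca05] and the argument of Lemma \ref{lift} give
$$f^*d_{(C/\Delta(f))}\leq d_X\leq f^*d^*_{(C/\Delta(f))}.$$
The two bounds coincide by [Rou10].
\end{remark}

Assertion 2 of the theorem indicates how the conjecture might be corrected.

\begin{question}
Let $c:X\to C$ be a suitable model of the core. Is $d_X$ the pull-back of the pseudometric
on $C$ defined by the discs whose contact orders with each component $Z$ of $\Delta(c)$ lie
in $\Sigma(c,Z)$?
\end{question}

\section{Bibliography}

\parindent=0pt \parskip=5pt

[Ab09] D. Abramovich. Birational geometry for number theorists. In: Arithmetic Geometry,
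Clay Math. Proc. 8 (2009), 335--373.

[Ah38] L. Ahlfors. An extension of Schwarz's lemma. Trans. Amer. Math. Soc. 43 (1938),
359--364.

[B-H-P-V04] W. Barth, K. Hulek, C. Peters, A. Van de Ven. Compact Complex Surfaces, second
edition. Springer (2004).

[B-C-J-W24] F. Bartsch, F. Campana, A. Javanpeykar, O. Wittenberg. The Weakly Special
Conjecture contradicts orbifold Mordell, and hence the abc conjecture. Preprint (2024).

[B-T04] F. Bogomolov, Y. Tschinkel. Special elliptic fibrations. In: The Fano Conference,
Univ. Torino (2004), 223--234.

[Br78] R. Brody. Compact manifolds and hyperbolicity. Trans. Amer. Math. Soc. 235 (1978),
213--219.

[B-L00] G. Buzzard, S. Lu. Algebraic surfaces holomorphically dominable by $\C^2$. Invent.
Math. 139 (2000), 617--659.

[Ca04] F. Campana. Orbifolds, special varieties and classification theory. Ann. Inst.
Fourier 54 (2004), 499--630.

[Ca05] F. Campana. Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques
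et arithm\'etiques. Manuscripta Math. 117 (2005), 429--461.

[C-W09] F. Campana, J. Winkelmann. A Brody theorem for orbifolds. Manuscripta Math. 128
(2009), 195--212.

[F-M94] R. Friedman, J. Morgan. Smooth Four-Manifolds and Complex Surfaces. Springer (1994).

[Ha64] W. Hayman. Meromorphic Functions. Clarendon Press (1964).

[Ko98] S. Kobayashi. Hyperbolic Complex Spaces. Springer (1998).

[Rou10] E. Rousseau. Hyperbolicity of geometric orbifolds. Trans. Amer. Math. Soc. 362
(2010), 3799--3826.

[Roy74] H. Royden. The extension of regular holomorphic maps. Proc. Amer. Math. Soc. 43
(1974), 306--310.

\end{document}
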